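\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Corr}{\mathsf C}
\newcommand{\MMSE}{\mathrm{MMSE}}
\newcommand{\MSEAMP}{\mathsf{MSE}_{\mathrm{AMP}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\top}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the degree-$o(n)$ optimality\\ of Approximate Message Passing}
\author{Claude}
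\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the spiked Wigner model with an i.i.d.\ subgaussian prior. Fu, Jones, Sohn and Wein (2026) proved that polynomials of degree $o(n)$ cannot improve on the mean-squared error of Bayes Approximate Message Passing (AMP) when its fixed point is stable, and that degree $O(\log n)$ suffices to approach this error. We give a short proof of their full theorem that involves no cumulants, dual certificates or graph enumeration.

The lower bound is one induction on the tensor powers of the signal. Each step removes a vertex and applies the Cauchy--Schwarz inequality in a scalar Gaussian channel. At a critical fixed point, the same induction extends the known degree range from $o(n^{1/5})$ to $n^c$ for every $c<1/4$. The upper bound runs a cavity iteration, started for mean-zero priors from a spectral estimate whose noise has been refreshed.
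\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In many high-dimensional estimation problems, the posterior mean is more accurate than any estimator known to be efficiently computable. The best known efficient method is often Bayes approximate message passing (AMP)~\cite{DMM09,BM11}. One way to support the belief that AMP cannot be beaten is to show that it is optimal among polynomials of low degree, in the framework of Schramm and Wein~\cite{SW22}. Fu, Jones, Sohn and Wein~\cite{FJSW26} recently did this up to degree $o(n)$ in the following model. The purpose of this paper is to give a simpler proof of their theorem.

\begin{definition}[Spiked Wigner model]\label{def:model}
Fix a distribution $\pi$ on $\R$. Draw $\theta\in\R^n$ with i.i.d.\ entries from $\pi$ and, independently, a symmetric matrix $Z$ whose entries $(Z_{ij})_{i\le j}$ are i.i.d.\ $\cN(0,1)$. The goal is to estimate $\theta\theta^\T$ given
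\[
Y=\frac{\theta\theta^\T}{\sqrt n}+Z .
\]
\end{definition}

Throughout, $\Theta\sim\pi$ and $G\sim\cN(0,1)$ are independent, $\mu:=\E\Theta$, and $\lambda:=\E\Theta^2$. The replica-symmetric potential, the AMP fixed point and the AMP error are
\begin{gather*}
\Psi(q):=\frac{q^2}{4}-\frac{\lambda q}{2}+I(\Theta;\sqrt q\,\Theta+G),\\
q_*:=\min\{q\ge0:\Psi'(q)=0,\ \Psi''(q)\ge0\},\qquad \MSEAMP:=\lambda^2-q_*^2 ,
\end{gather*}
where $I$ is mutual information. The Bayes error is governed instead by the global minimizer of $\Psi$, and it can be strictly smaller~\cite{LM19}. We compare $\MSEAMP$ with
\[
\MMSE_{\le D}:=\inf_f\frac1{n^2}\,\E\|f(Y)-\theta\theta^\T\|_F^2 ,
\]
where each entry of $f$ is a polynomial of degree at most $D$ in $(Y_{ij})_{i\le j}$.

\begin{theorem}\label{thm:main}
Let $\pi$ be subgaussian, meaning that $\E e^{c_0\Theta^2}<\infty$ for some $c_0>0$, and let $n\to\infty$.
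\begin{enumerate}[label=(\alph*)]
\item Suppose either that $\Psi''(q_*)>0$ and $D_n=o(n)$, or that $\Psi''(q_*)=0$ and $D_n=O(n^c)$ for some $0<c<1/4$. Then
\[
\MMSE_{\le D_n}\ge\MSEAMP-o(1).
\]
\item For every $\eps>0$ there is $C=C(\eps,\pi)$ such that, with $D_n=C$ if $\mu\ne0$ and $D_n=C\log n$ if $\mu=0$,
\[
\MMSE_{\le D_n}\le\MSEAMP+\eps+o(1).
\]
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{FJSW26}, except that the critical case $\Psi''(q_*)=0$ is proved there for the smaller range $D_n=o(n^{1/5})$.

\paragraph{Comparison with previous work.}
For priors with nonzero mean, Montanari and Wein~\cite{MW25} proved that AMP and polynomials of constant degree are equally accurate. Li~\cite{Li26} extended their lower bound to degree $o(n^{1/60})$, using cumulants conditioned on an auxiliary Gaussian channel. Sohn and Wein~\cite{SW25} introduced a duality method and treated $\mu=0$, $\lambda\le1$. The lower bound of~\cite{FJSW26} builds a dual certificate indexed by exploration histories of multigraphs. Its norm is bounded by summing over hanging trees, then over paths, and then over reduced cores. The upper bound of~\cite{FJSW26} computes two moments of a sum of graph polynomials, with a separate construction for each of three types of prior.

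Our lower bound keeps two ideas from this work. One is to compare a single coordinate with a scalar Gaussian channel~\cite{Li26,FJSW26}. In its basic case, Lemma~\ref{lem:scalar} is what the Stein--cumulant identity of~\cite{FJSW26} gives after Cauchy--Schwarz, although we prove it directly. The other idea is to proceed vertex by vertex, at a parameter slightly above $q_*$~\cite{FJSW26}. The new ingredient is an induction hypothesis that survives the removal of a vertex, in the spirit of the cavity method~\cite{MPV87}. It replaces both the certificate and the computation of its norm.

Our upper bound approximates the denoisers by polynomials, as in~\cite{MW25}. For mean-zero priors, this route is suggested but not pursued in~\cite{FJSW26}. We use the cavity iteration of Chen and Tang~\cite{CT21}, and we adapt their vertex-deletion estimate to spiked matrices and polynomial denoisers. AMP with spectral initialization was analyzed in~\cite{MV21}. We avoid that analysis by splitting the observation into two copies with independent noise, a device known as Gaussian cloning~\cite{BBH18}. The top eigenprojection is approximated by a standard amplifying polynomial (see e.g.~\cite{DGJSV10}). Zhang~\cite{Zha26} determines the sharp logarithmic degree needed to approximate the top eigenvector.

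\subsection{Background on AMP}\label{sec:background}

Define the state evolution map
\[
\Phi(q):=\E\big[\E[\Theta\mid\sqrt q\,\Theta+G]^2\big],\qquad q\ge0 .
\]
A coordinate of the $t$th Bayes AMP iterate behaves like an observation of $\Theta$ in Gaussian noise with signal-to-noise ratio $q_t$, where $q_{t+1}=\Phi(q_t)$ and $q_t\to q_*$~\cite{BM11,MV21}. This explains the name $\MSEAMP$, but we use no theorem about AMP.

We do use standard properties of $\Phi$~\cite[in particular Propositions~7 and~9]{GWSV11}. It is nondecreasing and at most $\lambda$. Since $\pi$ has all moments, $\Phi$ is infinitely differentiable on $[0,\infty)$, with right derivatives at $0$. Moreover,
\[
\Phi(0)=\mu^2,\qquad \Phi'(0)=(\lambda-\mu^2)^2,\qquad \Psi'(q)=\tfrac12(q-\Phi(q)).
\]
Thus $q_*$ is the least fixed point of $\Phi$ at which $\Phi'\le1$, and $\Psi''(q_*)>0$ means $\Phi'(q_*)<1$.

Apart from textbook tools, there are two further inputs, both in the upper bound only. First, if a law on $\R$ satisfies $\E e^{c|X|}<\infty$ for some $c>0$, then it is determined by its moments and polynomials are dense in its $L^2$ space~\cite{deJ03}. Second, for mean-zero priors we use the classical limit theorem for the top eigenpair of a spiked Gaussian matrix, stated in Section~\ref{sec:zero}.

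\subsection{Notation}

For vectors and tensors, $|\cdot|$ and $\ip{\cdot}{\cdot}$ are the Euclidean norm and inner product, and $v^{\otimes0}=1$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $\|\cdot\|_{\op}$ for the operator norm. For a function $H$ on $\R^d$, $\nabla^kH$ is the array of all $d^k$ partial derivatives of order $k$. Elements of $[n]=\{1,\dots,n\}$ are called vertices. The map $\Phi$ for a prior $\nu$ other than $\pi$ is denoted by $\Phi_\nu$.

\section{Proof overview}

This section is informal, and the proofs do not depend on it.

\subsection{Induction on tensor powers}

Put $v=\theta/\sqrt n$ and take $q$ slightly above a stable $q_*$, so that $\Phi(q)<q$. We aim to show that every tensor-valued polynomial $F$ of degree $D$ satisfies
\begin{equation}\label{eq:goal}
\big(\E\ip{v^{\otimes r}}{F}\big)^2\le q^r\,\E|F|^2 .
\end{equation}
Only $r=2$ is needed, but allowing all $r$ makes an induction on $r+D$ possible.

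Split off one factor $\theta_i$ from $v^{\otimes r}$, and view the correlation of $F$ with the other $r-1$ factors as a polynomial $p(\theta_i)$. The off-diagonal part of row $i$ of $Y$ is $\theta_iv$ plus noise. So each derivative of $p$ creates one factor of $v$ and lowers the degree of $F$ by one. Every derivative of $p$ is therefore controlled by the induction hypothesis. A scalar inequality turns these bounds into~\eqref{eq:goal} with $q^{r-1}\Phi(q)$ in place of $q^r$, and the gap $q-\Phi(q)$ absorbs the errors.

There is one complication. Once $\theta_i$ is fixed, row $i$ carries information about the other coordinates. We therefore leave a small fraction $\delta$ of its noise in place and treat the row as side information in the smaller model. For a bounded prior, each step adds $O(1/(\delta n))$ to the strength of this side information. The total is negligible when $D=o(n)$. At a critical fixed point, we create the missing gap by allowing an extra factor $z^D$ in~\eqref{eq:goal}, with $z$ just above $1$.

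\subsection{Upper bound}

If the messages sent to a vertex are computed with that vertex deleted, then the field at the vertex is conditionally Gaussian. State evolution follows quickly, and this settles the case $\mu\ne0$. When $\mu=0$, the iteration needs a seed $\beta\theta+\xi$ with independent Gaussian noise $\xi$, but any $\beta>0$ will do. We split $Y$ into a strong copy $A$ and a weak copy $B$. The seed is $Bu$, where $u$ is the top eigenvector of $A$. The estimator can be made a polynomial in $A$, $B$ and $uu^\T$, and $uu^\T$ is very close to a polynomial in $A$ of degree $O(\log n)$.

\section{Lower bound}

Both cases of Theorem~\ref{thm:main}(a) follow from one statement.

\begin{theorem}\label{thm:lower}
Let $D\ge0$, $K\ge1$, $a>0$, $z\ge1$, $\delta\in(0,1)$ and $q\ge\delta$ depend on $n$, with $K\to\infty$. Put $\tau:=\E[\Theta^2\mathbf 1_{\{|\Theta|>K\}}]$. Suppose that for all large $n$,
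\begin{equation}\label{eq:params}
q\le(1-\delta)az,\qquad \Phi(a+\delta^2)+\delta^2\le q,
\end{equation}
and that
\begin{equation}\label{eq:small}
\tau+\frac{K^4}{\sqrt n}+\frac{K^4(D+2)}{\delta n}=o(\delta^2).
\end{equation}
Then $\MMSE_{\le D}\ge\lambda^2-q^2z^D-o(1)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose $\Phi'(q_*)<1$. Then $\Phi(q)<q$ for all $q>q_*$ close enough to $q_*$. Fix such a $q$, and set $z=1$ and $a=q/(1-\delta)$. By continuity, \eqref{eq:params} holds for a small constant $\delta\le q$. Since $D=o(n)$, \eqref{eq:small} holds if $K\to\infty$ slowly enough. Hence $\liminf\MMSE_{\le D}\ge\lambda^2-q^2$, and we let $q\downarrow q_*$.

Suppose $\Phi'(q_*)=1$. Fix $c'\in(c,1/4)$ and take $\delta=n^{-c'}$ and $K=\log n$. By Taylor's theorem, $\Phi(q_*+\delta)\le q_*+\delta+C\delta^2$ for a constant $C>0$. So \eqref{eq:params} holds with
\[
a=q_*+\delta-\delta^2,\qquad q=q_*+\delta+(C+1)\delta^2,\qquad z=\frac{q}{(1-\delta)a}=1+O(\delta).
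\]
By subgaussianity, $\tau$ decays faster than any power of $n$. Since $2c'<1/2$ and $c+3c'<1$, \eqref{eq:small} holds too. Finally $\delta D\to0$, so $q^2z^D\to q_*^2$.
\end{proof}

\subsection{A scalar inequality}

For a vector-valued polynomial $H$ on $\R^d$, a point $x\in\R^d$, a number $s>0$ and $\xi\sim\cN(0,I_d)$,
\begin{equation}\label{eq:parseval}
\E|H(x+\sqrt s\,\xi)|^2=\sum_{k\ge0}\frac{s^k}{k!}\,\big|\E\nabla^kH(x+\sqrt s\,\xi)\big|^2 .
\end{equation}
This is Parseval's identity in the Hermite basis. Indeed, Gaussian integration by parts shows that the coefficient with multi-index $\alpha$ of order $k$ is $s^{k/2}\E[\partial^\alpha H]/\sqrt{\alpha!}$, and $\partial^\alpha H$ occurs $k!/\alpha!$ times in $\nabla^kH$.

\begin{lemma}\label{lem:scalar}
Let $\vartheta$ be a bounded random variable and let $W$ be a random vector with all moments finite. Let $X=\vartheta+G/\sqrt a$, where $a>0$ and $G$ is independent of $(\vartheta,W)$. Then for all polynomials $g(t)$ and $p(t,w)$,
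\[
\big(\E[g(\vartheta)p(\vartheta,W)]\big)^2\le\E\big[\E[g(\vartheta)\mid X,W]^2\big]\cdot\sum_{k\ge0}\frac{\E[(\partial_t^kp(\vartheta,W))^2]}{k!\,a^k}.
\]
\end{lemma}

\begin{proof}
The linear map $h\mapsto\E h(t+G/\sqrt a,w)$ changes a polynomial $h$ only by terms of lower degree, so it is invertible. Choose $h$ with image $p$. Then
\[
\E[g(\vartheta)p(\vartheta,W)]=\E[g(\vartheta)h(X,W)]=\E\big[\E[g(\vartheta)\mid X,W]\,h(X,W)\big].
\]
Now apply Cauchy--Schwarz. By \eqref{eq:parseval}, used conditionally on $(\vartheta,W)$, the sum in the statement equals $\E[h(X,W)^2]$.
\end{proof}

\subsection{Removing a vertex}

In this subsection and the next, we fix $n$, a prior $\nu$ supported on $[-K,K]$, and parameters $a,q>0$, $z\ge1$ and $\delta\in(0,1)$ with $q\le(1-\delta)az$.

\begin{definition}[Model with side information]
Let $V\subseteq[n]$ and $b\in\R^d$, where $d\ge0$ is arbitrary. In the model $\cE(V,b)$, the coordinates $(\theta_i)_{i\in V}$ are i.i.d.\ from $\nu$, and the observations are
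\[
Y_{ij}=\frac{\theta_i\theta_j}{\sqrt n}+Z_{ij}\quad(i\le j\text{ in }V),\qquad U_i=\theta_ib+\zeta_i\in\R^d\quad(i\in V).
\]
All noise coordinates are i.i.d.\ $\cN(0,1)$ and independent of the signal. We write $v_V:=(\theta_i/\sqrt n)_{i\in V}$.
\end{definition}

For a random tensor $x$ in this model, project each entry of $x$ in $L^2$ onto the polynomials of degree at most $D$ in the observations. Let $\Corr_D(x;V,b)$ be the sum of the squared norms of these projections. Equivalently, it is the least constant such that
\[
\big(\E\ip{x}{F}\big)^2\le\Corr_D(x;V,b)\,\E|F|^2
\]
for all tensor-valued polynomials $F$ of degree at most $D$ in the observations.

\begin{lemma}\label{lem:remove}
Let $i\in V$, $V'=V\setminus\{i\}$ and $m,D\ge0$. Let $b_t\in\R^{d+1}$ be $b$ with the coordinate $t/\sqrt{\delta n}$ appended. Suppose that
\begin{equation}\label{eq:hyp}
\Corr_{D-k}\big(v_{V'}^{\otimes(m+k)};V',b_t\big)\le q^{m+k}z^{D-k}\qquad\text{for all }|t|\le K\text{ and }0\le k\le D .
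\end{equation}
Let $X=\theta_i+G/\sqrt a$, with $G$ independent of the model. Then for every polynomial $g$,
\[
\Corr_D\big(g(\theta_i)\,v_{V'}^{\otimes m};V,b\big)\le q^mz^D\,\E\big[\E[g(\theta_i)\mid X,U_i,Y_{ii}]^2\big].
\]
\end{lemma}

\begin{proof}
Write $v=v_{V'}$. The observations consist of $W=(U_i,Y_{ii})$, the row $y=(Y_{ij})_{j\in V'}$, and the observations $O$ of $\cE(V',b)$. With independent standard Gaussian vectors $\xi,\xi'$, we may write $y=y_{\theta_i}$, where
\[
y_t:=tv+\sqrt\delta\,\xi+\sqrt{1-\delta}\,\xi' .
\]
The pair $(\theta_i,W)$ is independent of $(v,O,\xi,\xi')$.

Let $F(W,y,O)$ be a polynomial of degree at most $D$ with values in $(\R^{V'})^{\otimes m}$. For deterministic $(t,w)$, define
\[
p(t,w):=\E\ip{v^{\otimes m}}{F(w,y_t,O)},\qquad F_k:=\E_{\xi'}\nabla_y^kF(w,y_t,O),
\]
where $\E_{\xi'}$ averages over $\xi'$ only. Then $p$ is a polynomial, and the chain rule gives
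\[
\partial_t^kp(t,w)=\E\ip{v^{\otimes(m+k)}}{F_k}.
\]
For $k>D$ we have $F_k=0$. For $k\le D$, $F_k$ is a polynomial of degree at most $D-k$ in $O$ and $tv/\sqrt\delta+\xi$. These are exactly the observations of $\cE(V',b_t)$. So for $|t|\le K$, hypothesis \eqref{eq:hyp} and the inequality $q/(az)\le1-\delta$ give
\[
\sum_{k\ge0}\frac{(\partial_t^kp(t,w))^2}{k!\,a^k}\le q^mz^D\sum_{k\ge0}\frac{(1-\delta)^k}{k!}\,\E|F_k|^2=q^mz^D\,\E|F(w,y_t,O)|^2 .
\]
The equality is \eqref{eq:parseval} applied to $\xi'$. When $(t,w)$ is averaged over the law of $(\theta_i,W)$, the right side becomes $q^mz^D\,\E|F|^2$. Since $\E\ip{g(\theta_i)v^{\otimes m}}{F}=\E[g(\theta_i)p(\theta_i,W)]$, Lemma~\ref{lem:scalar} completes the proof.
\end{proof}

\subsection{Bounding the tensor powers}

\begin{proposition}\label{prop:tensor}
Let $L\ge0$ be an integer such that
\begin{equation}\label{eq:close}
\Phi_\nu(a+\delta^2)+\frac{2K^4}{\sqrt n}+K^2\big(e^{LK^2/(nq)}-1\big)\le q .
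\end{equation}
Then $\Corr_D(v_V^{\otimes r};V,b)\le q^rz^D$ for all $V$, $b$ and $r,D\ge0$ satisfying
\begin{equation}\label{eq:budget}
r+D\le L,\qquad |b|^2+\frac{(r+D)K^2}{\delta n}\le\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $r+D$. For $r=0$ the claim reads $1\le z^D$, so let $r\ge1$. Group the indices $(i_1,\dots,i_r)\in V^r$ by the value $i=i_1$ and by the set of later positions at which $i$ occurs. Writing $j$ for the size of this set, we get
\begin{equation}\label{eq:split}
\Corr_D(v_V^{\otimes r};V,b)=\frac1n\sum_{i\in V}\sum_{j=0}^{r-1}\binom{r-1}{j}n^{-j}\,\Corr_D\big(\theta_i^{j+1}\,v_{V\setminus\{i\}}^{\otimes(r-1-j)};V,b\big).
\end{equation}
We apply Lemma~\ref{lem:remove} to each term, with $m=r-1-j$ and $g(t)=t^{j+1}$. Its hypothesis holds by induction. Indeed, $(m+k)+(D-k)\le r+D-1$ and $|b_t|^2\le|b|^2+K^2/(\delta n)$, so \eqref{eq:budget} is preserved.

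It remains to bound the scalar factor $\E[\E[\theta_i^{j+1}\mid X,U_i,Y_{ii}]^2]$. For $j\ge1$ we use the trivial bound $K^{2j+2}$. For $j=0$, note that $aX+\ip{b}{U_i}$ is a sufficient statistic for $\theta_i$ given $(X,U_i)$. Its signal-to-noise ratio is $a+|b|^2$, so
\[
\E\big[\E[\theta_i\mid X,U_i]^2\big]=\Phi_\nu(a+|b|^2)\le\Phi_\nu(a+\delta^2).
\]
Given $(\theta_i,X,U_i)$, the law of $Y_{ii}$ is within $K^2/(2\sqrt n)$ of $\cN(0,1)$ in total variation. The squared error of a posterior mean lies in $[0,4K^2]$. Hence observing $Y_{ii}$ lowers the minimum mean-squared error by at most $2K^4/\sqrt n$, and the scalar factor is at most $\Phi_\nu(a+\delta^2)+2K^4/\sqrt n$.

Since $|V|\le n$, \eqref{eq:split} now gives
\[
\Corr_D(v_V^{\otimes r};V,b)\le q^{r-1}z^D\bigg[\Phi_\nu(a+\delta^2)+\frac{2K^4}{\sqrt n}+K^2\sum_{j=1}^{r-1}\binom{r-1}{j}\Big(\frac{K^2}{nq}\Big)^j\bigg].
\]
By the binomial theorem and \eqref{eq:close}, the bracket is at most $q$.
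\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We reveal the large coordinates of $\theta$, so that their rows become side information.

Let $\nu$ be $\pi$ conditioned on $[-K,K]$. For $s\ge0$, let $h$ be the posterior-mean estimator for the prior $\nu$, evaluated at $\sqrt s\,\Theta+G$ with $\Theta\sim\pi$. Since $|h|\le K$ and $\Phi_\nu\le K^2$,
\[
\Phi(s)\ge\E[2\Theta h-h^2]\ge\Pb(|\Theta|\le K)\,\Phi_\nu(s)-3\tau\ge\Phi_\nu(s)-4\tau .
\]
Together with \eqref{eq:params}, \eqref{eq:small} and $q\ge\delta$, this gives \eqref{eq:close} with $L=D+2$ for all large $n$.

Let $V=\{i:|\theta_i|\le K\}$ and $b=(\theta_j/\sqrt n)_{j\notin V}$. Let $\cF$ be the $\sigma$-field generated by $V$, $b$ and $(Y_{jk})_{j,k\notin V}$. Given $\cF$, the other entries of $Y$ are the observations of $\cE(V,b)$, with $U_i=(Y_{ij})_{j\notin V}$. Since $\E|b|^2=\tau=o(\delta^2)$, the event $\mathcal G=\{|b|^2\le\delta^2/2\}$ has probability $1-o(1)$. On this event, \eqref{eq:budget} holds with $r=2$ for large $n$.

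Let $f$ be an estimator of degree at most $D$, and let $F$ be the $V\times V$ block of $f/n$. Given $\cF$, it is a polynomial of degree at most $D$ in the observations of $\cE(V,b)$. On $\mathcal G$, Proposition~\ref{prop:tensor} gives
\[
\E\big[|F-v_V^{\otimes2}|^2\,\big|\,\cF\big]\ge\E\big[|v_V|^4\,\big|\,\cF\big]-\Corr_D(v_V^{\otimes2};V,b)\ge\E\big[|v_V|^4\,\big|\,\cF\big]-q^2z^D .
\]
The loss is nonnegative outside this block and outside $\mathcal G$. Therefore
\[
\MMSE_{\le D}\ge\E\big[|v_V|^4\mathbf 1_{\mathcal G}\big]-q^2z^D .
\]
Finally, $|v_V|^2=|\theta|^2/n-|b|^2\to\lambda$ in probability, so the first term is at least $\lambda^2-o(1)$ by Fatou's lemma. \qed

\section{Upper bound}

We construct an estimator of a single entry. It may use auxiliary Gaussian variables independent of $(\theta,Y)$, which are averaged out in Section~\ref{sec:complete}.

\begin{theorem}\label{thm:upper}
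Let $0<q<q_*$. There is a polynomial $f$ in $Y$ and auxiliary Gaussian variables such that
\[
\E(f-\theta_1\theta_2)^2\le\lambda^2-q^2+o(1).
\]
Its degree is $O(1)$ if $\mu\ne0$ and $O(\log n)$ if $\mu=0$.
\end{theorem}

\subsection{Preliminaries}

\subsubsection{The cavity iteration}

Fix $\sigma\ge1$ and $\beta\in\R$. Suppose we observe a symmetric matrix $A$ whose entries above the diagonal are $\theta_i\theta_j/\sqrt n$ plus independent $\cN(0,\sigma^2)$ noise. Suppose we also observe a \emph{seed} $x=\beta\theta+\xi$, where $\xi\sim\cN(0,I_n)$ is independent of $(\theta,A)$.

Let $g_0,g_1,\dots$ be univariate polynomials that do not depend on $n$. Following~\cite{CT21}, for a set $S$ of deleted vertices and $i\notin S$, define
\[
x_i^{0,S}:=x_i,\qquad x_i^{t+1,S}:=\frac1{\sqrt n}\sum_{j\notin S\cup\{i\}}A_{ij}\,g_t\big(x_j^{t,S\cup\{i\}}\big),\qquad x_i^t:=x_i^{t,\emptyset}.
\]
For fixed $t$, $x_i^{t,S}$ is a polynomial of bounded degree in $(A,x)$, and it involves no variable with an index in $S$. The corresponding scalar recursion is
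\[
X_0:=\beta\Theta+G,\qquad X_{t+1}:=\E[\Theta g_t(X_t)]\,\Theta+\sigma\,\E[g_t(X_t)^2]^{1/2}\,G .
\]

\begin{lemma}[State evolution]\label{lem:se}
For fixed $t$ and $p$, we have $\|x_1^t\|_p=O(1)$. The pairs $(\theta_1,x_1^t)$ and $(\theta_2,x_2^t)$ converge jointly in law, and hence in all moments, to two independent copies of $(\Theta,X_t)$.
\end{lemma}

\begin{proof}
Let $w$ be a random vector with $w_i=0$ such that $(\theta,w)$ is independent of the noise in row $i$ of $A$. Given $(\theta,w)$,
\begin{equation}\label{eq:field}
\frac1{\sqrt n}\sum_jA_{ij}w_j\sim\cN\Big(\theta_i\,\frac{\ip{\theta}{w}}{n},\ \sigma^2\,\frac{|w|^2}{n}\Big).
\end{equation}
By the H\"older and Minkowski inequalities, the $L^p$ norm of this sum is $O(\max_j\|w_j\|_{2p})$ for $p\ge2$.

We claim that for fixed $t$, $p$ and $|S|$, uniformly over $S$ and distinct $i,k\notin S$,
\begin{equation}\label{eq:delete}
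\|x_i^{t,S}\|_p=O(1),\qquad\|x_i^{t,S}-x_i^{t,S\cup\{k\}}\|_p=O(n^{-1/2}).
\end{equation}
This is clear for $t=0$. If both bounds hold at time $t$ for all $p$ and $|S|$, then by H\"older's inequality they still hold after $g_t$ is applied. The first bound at time $t+1$ then follows from \eqref{eq:field}. For the second, $x_i^{t+1,S}-x_i^{t+1,S\cup\{k\}}$ equals $n^{-1/2}A_{ik}\,g_t(x_k^{t,S\cup\{i\}})$ plus a sum of the form \eqref{eq:field}, with
\[
w_j=g_t\big(x_j^{t,S\cup\{i\}}\big)-g_t\big(x_j^{t,S\cup\{i,k\}}\big)\quad\text{for }j\notin S\cup\{i,k\}
\]
and $w_j=0$ otherwise. Both parts are $O(n^{-1/2})$ in $L^p$, which proves \eqref{eq:delete}.

The convergence is also clear for $t=0$. Assume it at time $t$. By exchangeability, computing two moments shows that, in probability,
\[
\frac1n\sum_j\theta_jg_t(x_j^t)\to\E[\Theta g_t(X_t)],\qquad\frac1n\sum_jg_t(x_j^t)^2\to\E[g_t(X_t)^2].
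\]
Put $w_1=w_2=0$ and $w_j=g_t(x_j^{t,\{1,2\}})$ for $j\ge3$. By \eqref{eq:delete}, $\ip{\theta}{w}/n$ and $|w|^2/n$ have these same two limits. Given $(\theta,w)$, the variables $x_1^{t+1,\{2\}}$ and $x_2^{t+1,\{1\}}$ are independent, and their laws are \eqref{eq:field} with $i=1,2$. By \eqref{eq:delete}, they differ from $x_1^{t+1}$ and $x_2^{t+1}$ by $o(1)$ in $L^2$. This proves the convergence at time $t+1$.
\end{proof}

\subsubsection{Choosing the denoisers}

Fix $0<q<q_*$. Since $q_*\ne0$, either $\Phi(0)>0$, or $\Phi(0)=0$ and $\Phi'(0)>1$. So $\Phi(a)/a$ has a limit in $(1,\infty]$ as $a\downarrow0$. At the first positive fixed point of $\Phi$ we must then have $\Phi'\le1$, so this point is $q_*$. Consequently
\[
\rho:=\inf_{0<a\le q}\frac{\Phi(a)}{a}>1 .
\]

\begin{proposition}\label{prop:seeded}
Suppose that $\sigma^2<\rho$ and that $\beta\ne0$ or $\mu\ne0$. Then $T$ and $g_0,\dots,g_T$ can be chosen so that $F(A,x):=g_T(x_1^T)\,g_T(x_2^T)$ satisfies
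\begin{equation}\label{eq:seeded}
\E\big(F(A,\beta\theta+\xi)-\theta_1\theta_2\big)^2\le\lambda^2-q^2+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\rho'\in(\sigma^2,\rho)$. Let $a_t$ be the signal-to-noise ratio of $X_t$. Thus $a_0=\beta^2$, which gives $\Phi(a_0)>0$, and
\[
a_{t+1}=\frac{\E[\Theta g_t(X_t)]^2}{\sigma^2\,\E[g_t(X_t)^2]} .
\]
By density of polynomials, $g_t(X_t)$ can be taken arbitrarily close to $\E[\Theta\mid X_t]$ in $L^2$. Both $\E[\Theta g_t(X_t)]$ and $\E[g_t(X_t)^2]$ are then arbitrarily close to $\Phi(a_t)$. We can therefore choose the $g_t$ successively so that $a_{t+1}\ge\Phi(a_t)/\rho'>0$. As long as $0<a_t\le q$, this gives $a_{t+1}\ge(\rho/\rho')a_t$. Hence $a_T>q$ for some $T$, and then $\Phi(a_T)\ge\Phi(q)>q$.

By Lemma~\ref{lem:se}, the error of $F$ tends to $\lambda^2-2\E[\Theta g_T(X_T)]^2+\E[g_T(X_T)^2]^2$. A suitable $g_T$ brings this arbitrarily close to $\lambda^2-\Phi(a_T)^2<\lambda^2-q^2$.
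\end{proof}

\subsection{The case of nonzero mean}

Apply Proposition~\ref{prop:seeded} with $A=Y$, $\sigma=1$ and $\beta=0$. The seed is then pure auxiliary noise, and $F$ has bounded degree. This proves Theorem~\ref{thm:upper} when $\mu\ne0$.

\subsection{The case of zero mean}\label{sec:zero}

Now let $\mu=0$, so that $\rho\le\Phi'(0)=\lambda^2$. Fix $\delta>0$ with $\sigma^2:=1+\delta^2<\rho$. Then $\ell:=\lambda/\sigma>1$.

\subsubsection{Splitting the observation}

Let $Z'$ be an auxiliary copy of $Z$. The matrices $Y+\delta Z'$ and $\delta Y-Z'$ have independent noise, of variance $\sigma^2$ per entry. We adjust them using further auxiliary $\cN(0,\sigma^2)$ variables. To the first matrix, add one such variable at each diagonal entry, and call the result $A$. To the second, add one at each entry $(i,j)$ with $i\le j$, and subtract the same variable at $(j,i)$ if $i<j$. Divide by $\sqrt2\,\sigma$ and call the result $B$. Then
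\[
\bar A:=\frac{A}{\sigma\sqrt n}=\frac{\theta\theta^\T}{\sigma n}+H,\qquad B=\frac{\delta}{\sqrt2\,\sigma}\cdot\frac{\theta\theta^\T}{\sqrt n}+N ,
\]
where $\theta,H,N$ are independent, $H$ is a GOE matrix with off-diagonal variance $1/n$, and all $n^2$ entries of $N$ are i.i.d.\ $\cN(0,1)$.

We use the following classical consequence of the semicircle law and of $\|H\|_{\op}\to2$; see~\cite[Theorems~2.1 and~2.2 and Section~3.1]{BN11}. Let $e$ be a deterministic unit vector and let $\ell>1$. The largest, second largest and smallest eigenvalues of $\ell ee^\T+H$ converge in probability to $\ell+1/\ell$, $2$ and $-2$. The squared inner product of $e$ with a unit top eigenvector converges in probability to $1-\ell^{-2}$.

Let $u$ be a unit top eigenvector of $A$, with its sign chosen so that $\ip{u}{\theta}\ge0$. The final estimator will not depend on this sign.

\begin{lemma}\label{lem:spectral}
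The overlap $\ip{u}{\theta}/\sqrt n$ converges to a positive constant in every $L^p$, $p<\infty$. For all fixed $M$ and $p$, there is a univariate polynomial $P$ of degree $O(\log n)$ such that $\|P(\bar A)-uu^\T\|_{\op}$ is $O(n^{-M})$ in $L^p$.
\end{lemma}

\begin{proof}
By rotation invariance, the result just quoted applies with $e=\theta/|\theta|$ (any unit vector if $\theta=0$). The matrix $\bar A$ differs from $\ell ee^\T+H$ by $\big||\theta|^2/n-\lambda\big|/\sigma$ in operator norm. By subgaussianity, this exceeds any fixed positive constant with probability $e^{-\Omega(n)}$. Since the spectral gap has a positive limit, eigenvector perturbation gives $\ip{u}{\theta}^2/n\to\lambda(1-\ell^{-2})$ in probability. Convergence in $L^p$ follows because $|\theta|/\sqrt n$ is bounded in every $L^p$.

Choose an affine function $\phi$ with
\[
0<\phi(-2)<\phi(2)<\tfrac12<\phi(\ell+1/\ell)<1 .
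\]
Each eigenvalue of $\ell ee^\T+H$ is an $O(n^{-1/2})$-Lipschitz function of standard Gaussian variables. By Gaussian concentration, there is a constant $\gamma>0$ such that, outside an event of probability $e^{-\Omega(n)}$, $\phi$ maps the top eigenvalue of $\bar A$ into $[\frac12+\gamma,1]$ and all other eigenvalues into $[0,\frac12-\gamma]$. Take $L=\lceil M\log n/(2\gamma^2)\rceil$ and
\[
P:=\sum_{L/2<k\le L}\binom Lk\phi^k(1-\phi)^{L-k}.
\]
Outside the exceptional event, Hoeffding's inequality for the binomial distribution gives $\|P(\bar A)-uu^\T\|_{\op}\le e^{-2\gamma^2L}\le n^{-M}$.

In all cases $\|P(\bar A)\|_{\op}\le(C+C\sum_{i,j}|\bar A_{ij}|)^L$ for a constant $C$. Since $\|\bar A_{ij}\|_k=O(k)$ uniformly in $n$, this bound has $L^{2p}$ norm $e^{O(\log^2n)}$. By Cauchy--Schwarz, the exceptional event contributes $e^{-\Omega(n)}$ to the $L^p$ norm.
\end{proof}

Our seed is
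\[
Bu=\beta_n\theta+\xi,\qquad\beta_n:=\frac{\delta}{\sqrt2\,\sigma}\cdot\frac{\ip{u}{\theta}}{\sqrt n},\qquad\xi:=Nu .
\]
The unit vector $u$ is determined by $(\theta,A)$, so $\xi$ is standard Gaussian and independent of $(\theta,A)$. By Lemma~\ref{lem:spectral}, $\beta_n$ converges in every $L^p$ to a constant $\beta>0$. Let $F$ be given by Proposition~\ref{prop:seeded} for this $\beta$ and $\sigma$.

\subsubsection{Constructing the polynomial}

Call a sequence of polynomials $R(A,x)$ \emph{tame} if its degree is bounded, its coefficients are at most $n^{O(1)}$ in absolute value, and $\|R(A,\beta'\theta+\xi)\|_p=O(1)$ for all fixed $\beta'\in\R$ and $p<\infty$. By Lemma~\ref{lem:se}, $F$ is tame. Tameness is preserved by sums, by products and by the substitution $x\mapsto-x$.

\paragraph{Step 1: make the estimator even.}
Let $F_\pm(A,x):=\frac12(F(A,x)\pm F(A,-x))$. If $\pi$ is symmetric, negating $(\theta,\xi)$ preserves the joint law and changes neither $A$ nor $\theta_1\theta_2$. So $F(A,-x)$ also satisfies \eqref{eq:seeded}, and by convexity so does $F_+$.

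If $\pi$ is not symmetric, some odd moment is nonzero, because $\pi$ is determined by its moments. For the least odd $k$ with $\E\Theta^k\ne0$, we have $\E X_0^k=\beta^k\E\Theta^k\ne0$. The polynomial
\[
s(x):=\frac{1}{n\,\E X_0^k}\sum_{i=1}^nx_i^k
\]
is odd and tame, and $s(\beta\theta+\xi)\to1$ in $L^4$. Hence $F_++sF_-=F+(s-1)F_-$ satisfies \eqref{eq:seeded}. In both cases, we may assume from now on that $F$ is tame, is even in $x$, and satisfies \eqref{eq:seeded}.

\paragraph{Step 2: insert the seed.}
The function $\beta'\mapsto F(A,\beta'\theta+\xi)$ is a random polynomial $\sum_{k=0}^dc_k(\beta')^k$ of bounded degree $d$. Its values at $\beta'=0,\dots,d$ are bounded in $L^4$, and by interpolation so are its coefficients. Therefore
\[
\|F(A,Bu)-F(A,\beta\theta+\xi)\|_2\le\sum_{k=0}^d\|c_k\|_4\,\|\beta_n^k-\beta^k\|_4\to0 .
\]

\paragraph{Step 3: replace the eigenvector.}
Since $F$ is even in $x$, we can write $F(A,Bu)=Q(A,B,uu^\T)$. Here $Q$ is a polynomial of bounded degree $d'$ whose coefficients have total absolute value $O(n^C)$, for some constant $C$. Take $P$ from Lemma~\ref{lem:spectral} with $M=C+1$ and $p=2d'$, and set
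\[
f:=Q\big(A,B,P(\bar A)\big).
\]
The entries of $A$, $B$, $uu^\T$ and $P(\bar A)$ are bounded in $L^{2d'}$. Replacing one factor at a time and using H\"older's inequality, we see that each monomial of $Q$ changes by $O(n^{-M})$ in $L^2$. Thus $\|f-F(A,Bu)\|_2=O(1/n)$.

By Step~2 and \eqref{eq:seeded}, $\E(f-\theta_1\theta_2)^2\le\lambda^2-q^2+o(1)$. The matrices $A$ and $B$ are linear in $Y$ and the auxiliary variables, so $f$ has degree $O(\log n)$. This proves Theorem~\ref{thm:upper} when $\mu=0$. \qed

\subsection{Completing the upper bound}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
If $q_*=0$, the zero estimator has error $\lambda^2+O(1/n)$. Otherwise choose $q\in(0,q_*)$ with $q^2\ge q_*^2-\eps$, and take $f$ from Theorem~\ref{thm:upper}. Averaging $f$ over the auxiliary variables gives a polynomial in $Y$ alone. This does not increase the degree, and by Jensen's inequality it does not increase the error. Relabeling the vertices gives an estimator of each off-diagonal entry $\theta_i\theta_j$ with the same error. Estimating the diagonal by zero adds $\E[\Theta^4]/n$.
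\end{proof}

\begin{thebibliography}{DGJSV10}
\small

\bibitem[BBH18]{BBH18}
M.~Brennan, G.~Bresler, and W.~Huleihel. Reducibility and computational lower bounds for problems with planted sparse structure. In \emph{Conference on Learning Theory}, 2018.

\bibitem[BM11]{BM11}
M.~Bayati and A.~Montanari. The dynamics of message passing on dense graphs, with applications to compressed sensing. \emph{IEEE Trans. Inform. Theory}, 57(2):764--785, 2011.

\bibitem[BN11]{BN11}
F.~Benaych-Georges and R.~R. Nadakuditi. The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices. \emph{Adv. Math.}, 227(1):494--521, 2011.

\bibitem[CT21]{CT21}
W.-K. Chen and S.~Tang. On convergence of the cavity and Bolthausen's TAP iterations to the local magnetization. \emph{Comm. Math. Phys.}, 2021. arXiv:2011.00495.

\bibitem[deJ03]{deJ03}
M.~de~Jeu. Determinate multidimensional measures, the extended Carleman theorem and quasi-analytic weights. \emph{Ann. Probab.}, 31(3):1205--1227, 2003.

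\bibitem[DGJSV10]{DGJSV10}
I.~Diakonikolas, P.~Gopalan, R.~Jaiswal, R.~A. Servedio, and E.~Viola. Bounded independence fools halfspaces. \emph{SIAM J. Comput.}, 39(8):3441--3462, 2010.

\bibitem[DMM09]{DMM09}
D.~L. Donoho, A.~Maleki, and A.~Montanari. Message-passing algorithms for compressed sensing. \emph{Proc. Natl. Acad. Sci.}, 106(45):18914--18919, 2009.

\bibitem[FJSW26]{FJSW26}
D.~Fu, C.~Jones, Y.~Sohn, and A.~Wein. Degree-$o(n)$ optimality of Approximate Message Passing. arXiv:2611.35830, 2026.

\bibitem[GWSV11]{GWSV11}
D.~Guo, Y.~Wu, S.~Shamai, and S.~Verd\'u. Estimation in Gaussian noise: properties of the minimum mean-square error. \emph{IEEE Trans. Inform. Theory}, 57(4):2371--2385, 2011.

\bibitem[Li26]{Li26}
Z.~Li. Almost sharp equivalence between approximate message passing and low-degree polynomials. arXiv:2609.06988, 2026.

\bibitem[LM19]{LM19}
M.~Lelarge and L.~Miolane. Fundamental limits of symmetric low-rank matrix estimation. \emph{Probab. Theory Related Fields}, 173:859--929, 2019.

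\bibitem[MPV87]{MPV87}
M.~M\'ezard, G.~Parisi, and M.~A. Virasoro. \emph{Spin Glass Theory and Beyond}. World Scientific, 1987.

\bibitem[MV21]{MV21}
A.~Montanari and R.~Venkataramanan. Estimation of low-rank matrices via approximate message passing. \emph{Ann. Statist.}, 49(1):321--345, 2021.

\bibitem[MW25]{MW25}
A.~Montanari and A.~S. Wein. Equivalence of approximate message passing and low-degree polynomials in rank-one matrix estimation. \emph{Probab. Theory Related Fields}, 191:181--233, 2025.

\bibitem[SW22]{SW22}
T.~Schramm and A.~S. Wein. Computational barriers to estimation from low-degree polynomials. \emph{Ann. Statist.}, 50(3):1833--1858, 2022.

\bibitem[SW25]{SW25}
Y.~Sohn and A.~S. Wein. Sharp phase transitions in estimation with low-degree polynomials. In \emph{57th ACM Symposium on Theory of Computing}, pages 891--902, 2025.

\bibitem[Zha26]{Zha26}
Y.~Zhang. Eigenvalue and eigenvector approximation for random matrices using low-degree polynomials. arXiv:2609.28781, 2026.

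\end{thebibliography}

\end{document}
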